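# A SHORT PROOF FOR FRACTIONAL CAUCHY PROBLEMS ON BOUNDED DOMAINS

Claude

*Autonomous unpublished manuscript*

Meerschaert, Nane and Vellaisamy showed that a killed diffusion, run on an inverse stable clock, gives the unique classical solution of the time-fractional Dirichlet problem. This paper gives a short proof of their theorem. The equation is obtained by restarting the subordinator at time $r$ and letting $r\downarrow0$. No eigenfunction expansion, Mittag–Leffler function or Laplace inversion is used. The argument also identifies all admissible initial data, and it recovers the fourth-order equation for iterated Brownian motion.

**1. Introduction.** In this paper, we give a short proof of the main theorem of Meerschaert, Nane and Vellaisamy [16], Theorem 3.1. It states that the problem $\partial_t^\beta u=\Delta u$, $u(0,\cdot)=f$, on a bounded domain $D$ with zero boundary values, has exactly one classical solution, namely $u(t,\cdot)=\mathbb E[T(E_t)f]$. Here $T$ is the killed heat semigroup, and $E$ is the inverse of a $\beta$-stable subordinator $S$. The same proof covers elliptic operators in divergence form ([16], Theorem 3.6).

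The proof in [16] expands $u$ in eigenfunctions and estimates the Mittag–Leffler function and its derivative. It then differentiates the series term by term, and identifies the sum with the expectation by inverting a Laplace transform. Later work on classical solutions [8, 19] also uses eigenfunction expansions, and the recent paper [6] still refers to [16] for classical well-posedness.

A second approach goes through semigroup theory. The subordination theorem of Bazhlekova [5] and Baeumer and Meerschaert [3] rests on Laplace transforms, and it is applied to killed Feller processes in [2]. Chen [7] gives a self-contained proof for general subordinators. He establishes an identity for the law of $S$ by Laplace transforms, deduces an integrated form of the equation by Stieltjes integration, and transforms again for uniqueness. These results give solutions in the domain of a generator. The pointwise bound on $\partial_tu$ and the boundary regularity asserted in [16] have to be supplied separately.

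Our proof rests on one observation. Once the subordinator has run for time $r$, the level still to be crossed is $(t-S_r)^+$, and the time still needed is $(E_t-r)^+$. Hence
$$
\mathbb E\big[u((t-S_r)^+,\cdot)\big]=\mathbb E\big[T((E_t-r)^+)f\big].\tag{1.1}
$$
At $r=0$, the left side has derivative $-\partial_t^\beta u$ and the right side has derivative $-\Delta u$. This is the equation. Regularity in time comes from scaling, and regularity in space comes from the Poisson equation.

The ingredients are known. The Caputo derivative is treated as the generator of an absorbed subordinator by Kolokoltsov [14] and by Hernández-Hernández, Kolokoltsov and Toniazzi [13]. The latter paper is the closest in spirit to this one; it obtains stochastic solutions from the potential operator of a space–time Feller semigroup. The scaling of $E_t$ appears in Meerschaert and Scheffler [17], and our uniqueness argument is Luchko's maximum principle [15]. The contribution here is to derive the equation directly from (1.1), and to combine these ideas into a short proof of the full classical statement.

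**2. Preliminaries.** Fix $\alpha,\beta\in(0,1)$ and a bounded domain $D\subset\mathbb R^d$ with $\partial D\in C^{1,\alpha}$. Put $D_\infty=(0,\infty)\times D$. The letter $C$ denotes constants that may change from line to line.

Let $L=\sum_{i,j}\partial_j(a_{ij}\partial_i)$, understood in the weak sense, where $(a_{ij})$ is symmetric and uniformly elliptic and $a_{ij}\in C^\alpha(\bar D)$. Let $L_D$ be the self-adjoint operator on $L^2(D)$ with domain $\{w\in H_0^1(D):Lw\in L^2(D)\}$. Let $X$ be the diffusion with generator $L$. For $L=\Delta$, this is Brownian motion with variance $2t$ in each coordinate. Define
$$
\tau_D(X)=\inf\{l\ge0:X_l\notin D\},\qquad T(l)h(x)=\mathbb E_x[h(X_l)I(\tau_D(X)>l)],
$$
$$
\mathcal D_L=\{w\in C^1(\bar D):\ w=0\text{ on }\partial D,\ Lw\in L^\infty(D)\}.
$$
The space $\mathcal D_L$ is contained in the domain of $L_D$.

We use two standard facts about the ordinary heat and Poisson equations. The proof in [16] draws on the same heat kernel theory and the same elliptic estimate.

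**(H)** For bounded Borel $h$, the function $T(l)h$ is a version of $e^{lL_D}h$, and $(l,x)\mapsto T(l)h(x)$ is continuous on $D_\infty$. See [9], Chapter 2, for Brownian motion, and [10, 18] for general $L$.

**(G)** The operator $G=(-L_D)^{-1}$ is bounded on $L^2(D)$ and maps $L^\infty(D)$ onto $\mathcal D_L$. The supremum norm and the Lipschitz constant of $Gh$ are at most $C\|h\|_\infty$. See [12], Theorems 8.16, 8.33 and 8.34.

For $w\in\mathcal D_L$, we have
$$
T(l)w(x)=w(x)+\int_0^lT(s)Lw(x)\,ds,\qquad x\in D,\ l\ge0.\tag{2.1}
$$
Indeed, this holds in $L^2(D)$, and both sides are continuous in $x$ by (H).

Let $S$ be a stable subordinator, independent of $X$, with $\mathbb Ee^{-\lambda S_r}=e^{-r\lambda^\beta}$. Write $g_\beta$ for the density of $S_1$. The paths of $S$ are strictly increasing, and $S_r\overset d=r^{1/\beta}S_1$. The classical tail formula $y^\beta\,\mathbb P(S_1>y)\to1/\Gamma(1-\beta)$ as $y\to\infty$ ([11], Section XIII.6) therefore gives, for $y>0$,
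$$
\frac{\mathbb P(S_r>y)}r\le Cy^{-\beta},\qquad \lim_{r\downarrow0}\frac{\mathbb P(S_r>y)}r=\frac{y^{-\beta}}{\Gamma(1-\beta)}.\tag{2.2}
$$
The inverse $E_t=\inf\{r>0:S_r>t\}$ is continuous and nondecreasing, with $E_0=0$. Since $\mathbb P(E_t\ge r)=\mathbb P(S_r\le t)$, we have
$$
E_t\overset d=t^\beta M,\qquad\text{where } M=S_1^{-\beta}>0.\tag{2.3}
$$
Also $\mathbb EM<\infty$, because $\mathbb P(M\ge r)=\mathbb P(S_r\le1)\le e\,\mathbb Ee^{-S_r}=e^{1-r}$.

The Caputo derivative is
$$
\partial_t^\beta g(t)=\frac1{\Gamma(1-\beta)}\int_0^tg'(s)(t-s)^{-\beta}\,ds.
$$
The following formula is known for $g\in C^1[0,t]$; see [13, 14]. We need to allow $g'$ to be unbounded near zero.

LEMMA 2.1. *Let $g\in C[0,\infty)\cap C^1(0,\infty)$ satisfy $|g'(s)|\le Ks^{\beta-1}$. Then, for $t>0$, we have $|\partial_t^\beta g(t)|\le K\Gamma(\beta)$ and*
$$
\partial_t^\beta g(t)=\lim_{r\downarrow0}\frac1r\,\mathbb E\big[g(t)-g((t-S_r)^+)\big].
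$$

PROOF. The expectation equals $\int_0^tg'(s)\,\mathbb P(S_r>t-s)\,ds$. Both claims follow from (2.2), dominated convergence and $\int_0^ts^{\beta-1}(t-s)^{-\beta}ds=\Gamma(\beta)\Gamma(1-\beta)$. $\square$

**3. Fractional diffusion with Dirichlet boundary conditions.** We first treat the Laplacian, and then observe that the proof applies to general $L$. The solution class is that of [16]. We write $u\in\mathcal H_L$ if:

- $u$ is bounded and continuous on $[0,\infty)\times\bar D$;
- $u(t,\cdot)\in C^1(\bar D)$ for each $t>0$;
- $\partial_tu$, $\partial_t^\beta u$ and $Lu$ are continuous on $D_\infty$;
- $|\partial_tu(t,x)|\le Kt^{\beta-1}$ on $D_\infty$ for some constant $K$.

In [16], the initial function $f$ lies in $C^1(\bar D)\cap C^2(D)$ and in the domain of $L_D$, and the eigenfunction expansion of $Lf$ converges absolutely and uniformly. Eigenfunctions are bounded ([12], Theorem 8.15), so $Lf$ is then bounded, and $f\in\mathcal D_L$ by (G). Thus the next theorem contains Theorem 3.1 of [16].

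THEOREM 3.1. *Let $L=\Delta$ and $f\in\mathcal D_\Delta$. The problem*
$$
\begin{aligned}
&u\in\mathcal H_L,\\
&\partial_t^\beta u(t,x)=Lu(t,x),&&x\in D,\ t>0,\\
&u(t,x)=0,&&x\in\partial D,\ t>0,\\
&u(0,x)=f(x),&&x\in D,
\end{aligned}\tag{3.1}
$$
*has exactly one solution, namely*
$$
\begin{aligned}
u(t,x)&=\mathbb E_x[f(X(E_t))I(\tau_D(X)>E_t)]\\
&=\int_0^\infty T((t/l)^\beta)f(x)\,g_\beta(l)\,dl
=\frac t\beta\int_0^\infty T(l)f(x)\,g_\beta(tl^{-1/\beta})\,l^{-1/\beta-1}\,dl .
\end{aligned}\tag{3.2}
$$
*Moreover, $u(t,\cdot)\in C^2(D)$ for every $t>0$.*

PROOF. Put $h=Lf$ and
$$
u(t,x)=\mathbb E[T(E_t)f(x)],\qquad v(t,x)=\mathbb E[T(E_t)h(x)].
$$
By independence and (2.3), $u$ equals each expression in (3.2). It has the required initial and boundary values, and $|v|\le\|h\|_\infty$.

STEP 1. We differentiate in time. Fix $x\in D$ and let $\varphi(l)=T(l)f(x)$. By (2.1) and (H), $\varphi$ is Lipschitz on $[0,\infty)$, with continuous derivative $\varphi'(l)=T(l)h(x)$ for $l>0$. Since $u(t,x)=\mathbb E\varphi(t^\beta M)$ and $\mathbb EM<\infty$, we may differentiate under the expectation:
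$$
\partial_tu(t,x)=\beta t^{\beta-1}\,\mathbb E[M\,T(t^\beta M)h(x)],\qquad|\partial_tu(t,x)|\le Ct^{\beta-1}.\tag{3.3}
$$
By (H), (2.3) and dominated convergence, $u$, $v$ and $\partial_tu$ are continuous on $D_\infty$.

STEP 2. We show that $\partial_t^\beta u=v$. For $r>0$, the process $S'_l=S_{r+l}-S_r$ is a copy of $S$ independent of $S_r$. Its inverse $E'$ satisfies
$$
(E_t-r)^+=E'_{(t-S_r)^+}.
$$
Indeed, if $S_r\le t$, then $S$ passes $t$ exactly when $S'$ passes $t-S_r$. If $S_r>t$, both sides vanish. Conditioning on $S_r$ gives $\mathbb E\varphi((E_t-r)^+)=\mathbb Eu((t-S_r)^+,x)$, which is (1.1). Lemma 2.1 and bounded convergence now yield, for $t>0$,
$$
\partial_t^\beta u(t,x)=\lim_{r\downarrow0}\mathbb E\,\frac{\varphi(E_t)-\varphi((E_t-r)^+)}r=\mathbb E\varphi'(E_t)=v(t,x).
$$

STEP 3. We show that $Lu=v$. We have $f=-Gh$, and $G$ is a bounded operator on $L^2(D)$ that commutes with $T(l)$. Hence $u(t,\cdot)=-Gv(t,\cdot)$ in $L^2(D)$. Both sides are continuous in $D$ and zero on $\partial D$, so they agree everywhere. Thus (G) gives $u(t,\cdot)\in\mathcal D_L\subset C^1(\bar D)$ and $Lu=v$. Together with (3.3), it also gives
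$$
|u(t,x)-u(s,y)|\le C\big(|x-y|+|t^\beta-s^\beta|\big),\qquad s,t\ge0,\ x,y\in\bar D.\tag{3.4}
$$
So the bounded function $u$ is uniformly continuous on $[0,\infty)\times\bar D$, and it solves (3.1).

STEP 4. We prove uniqueness. Let $w$ be the difference of two solutions. For $t>0$, the function $Lw(t,\cdot)=\partial_t^\beta w(t,\cdot)$ is bounded by Lemma 2.1, so $w(t,\cdot)\in\mathcal D_L$.

Suppose that $w$ has a maximum $m>0$ on some set $[0,t_1]\times\bar D$, attained at $(t_0,x_0)$. Then $t_0>0$ and $x_0\in D$. Since $T(l)w(t_0,\cdot)\le m$, dividing (2.1) by $l$ and letting $l\downarrow0$ gives $Lw(t_0,x_0)\le0$. Here we use the continuity of $Lw$ and of the paths of $X$. On the other hand,
$$
w(t_0,x_0)-w((t_0-S_r)^+,x_0)\ge m\,I(S_r>t_0).
$$
Lemma 2.1 and (2.2) then give $\partial_t^\beta w(t_0,x_0)\ge mt_0^{-\beta}/\Gamma(1-\beta)>0$, a contradiction. Hence $w\le0$, and likewise $-w\le0$.

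STEP 5. It remains to show that $\Delta u$ exists in the classical sense. Fix $t>0$ and $x,y\in D$. Put $\delta=|x-y|$ and $g(s)=u(s,x)-u(s,y)$. For $0\le s\le t$, we have $t^\beta-s^\beta\le t^{\beta-1}(t-s)$, so (3.4) gives $|g(t)-g(s)|\le C_t\min(\delta,t-s)$. By Lemma 2.1 and (2.2),
$$
|v(t,x)-v(t,y)|=|\partial_t^\beta g(t)|\le C_t\sup_{r>0}\int_0^\delta\frac{\mathbb P(S_r>z)}r\,dz\le C_t'\,\delta^{1-\beta}.
$$
A continuous weak solution of Poisson's equation with a bounded Hölder continuous right side is $C^2$, by [12], Lemma 4.2, and Weyl's lemma. Hence $u(t,\cdot)\in C^2(D)$. $\square$

COROLLARY 3.2. *The solution also equals $\mathbb E_x[f(X(E_t))I(\tau_D(X(E))>t)]$.*

PROOF. We argue as in [16]. The process $E$ maps $[0,t]$ onto $[0,E_t]$. By path continuity, the events $\{\tau_D(X(E))>t\}$ and $\{\tau_D(X)>E_t\}$ both say that $X([0,E_t])\subset D$. $\square$

COROLLARY 3.3. *Problem (3.1) has a solution if and only if $f\in\mathcal D_L$.*

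PROOF. If $u$ is a solution, then $u(t,\cdot)=-G\,\partial_t^\beta u(t,\cdot)$, and $\partial_t^\beta u$ is bounded by Lemma 2.1. Along some sequence $t_n\downarrow0$, the functions $\partial_t^\beta u(t_n,\cdot)$ converge weakly in $L^2(D)$ to a bounded function $h$. Hence $f=-Gh\in\mathcal D_L$. The converse is Theorem 3.1. $\square$

In particular, every $f\in C_c^2(D)$ is admissible for the Laplacian. Corollary 3.4 of [16] asks for $f\in C_c^{2k}(D)$ with $k>1+3d/4$.

The next result contains Theorem 3.6 of [16].

THEOREM 3.4. *Let $L$ be any operator as in Section 2, and let $f\in\mathcal D_L$. Then (3.2) is the unique solution of (3.1), and Corollaries 3.2 and 3.3 hold.*

PROOF. Steps 1–4 and the proofs of the corollaries use $L$ only through (H), (G) and the continuity of the paths of $X$. They apply word for word. $\square$

REMARK 3.5. When the $a_{ij}$ are only Hölder continuous, even the eigenfunctions need not be $C^2$. In that case $Lu$ is a continuous function defined in the weak sense, as it must be in [16]. If $Lf$ is continuous in $D$, as it is under the hypotheses of [16], then $v(t,x)\to Lf(x)$ as $t\downarrow0$. Both sides of the equation then extend to $t=0$ with the same value.

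**4. Iterated Brownian motion with Dirichlet boundary conditions.** Theorems 4.1 and 4.4 of [16] follow from the results above by Gaussian integration by parts. This device, and the equation below, go back to Allouba and Zheng [1]. The connection with $\beta=1/2$ is developed in [4].

Let $\beta=1/2$. Let $Y$ be a real Brownian motion with variance $2t$, independent of $X$, and let $p(t,l)$ be the density of $Y_t$. The first passage process of $Y$ has the law of $S$, so the reflection principle gives $E_t\overset d=|Y_t|$. In particular, $M$ has density $\rho(l)=\pi^{-1/2}e^{-l^2/4}$ on $(0,\infty)$.

We write $u\in\mathcal K_L$ if:

- $u$ is bounded and continuous on $[0,\infty)\times\bar D$;
- $u(t,\cdot)$ and $Lu(t,\cdot)$ belong to $C^1(\bar D)$ for each $t>0$;
- $\partial_tu$ and $L^2u$ are continuous on $D_\infty$, and $|\partial_tu|\le Kt^{-1/2}$ for some $K$.

The hypothesis on $f$ below is weaker than that of [16]. There $Lf$ is a uniform limit of finite sums of eigenfunctions, and these sums lie in $\mathcal D_L$.

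THEOREM 4.1. *Let $f\in\mathcal D_L$, and suppose that $Lf$ is continuous on $\bar D$ and vanishes on $\partial D$. The problem*
$$
\begin{aligned}
&u\in\mathcal K_L,\\
&\partial_tu(t,x)=\frac{Lf(x)}{\sqrt{\pi t}}+L^2u(t,x),&&x\in D,\ t>0,\\
&u(t,x)=Lu(t,x)=0,&&x\in\partial D,\ t\ge0,\\
&u(0,x)=f(x),&&x\in D,
\end{aligned}\tag{4.1}
$$
*has exactly one solution. It is the solution of (3.1) with $\beta=1/2$, and it equals*
$$
\mathbb E_x[f(X(|Y_t|))I(\tau_D(X)>|Y_t|)]=2\int_0^\infty T(l)f(x)\,p(t,l)\,dl.
$$
*If $L=\Delta$ and $f\in C^2(D)$, then $\Delta u(t,\cdot)\in C^2(D)$ for $t>0$.*

PROOF. Take $u$, $v$ and $h$ as in Section 3. The two formulas for $u$ follow from $E_t\overset d=|Y_t|$. Apply $-G$ to (3.3), and integrate by parts using $l\rho(l)=-2\rho'(l)$ and (2.1). This gives
$$
-G\,\partial_tu=\frac1{2\sqrt t}\int_0^\infty l\rho(l)\,T(l\sqrt t)f\,dl=\frac f{\sqrt{\pi t}}+v.\tag{4.2}
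$$
Since $f=-Gh$, it follows that $Lu=v=-G(\partial_tu-h/\sqrt{\pi t})$. By (G), $Lu(t,\cdot)\in\mathcal D_L$ and $L^2u=\partial_tu-h/\sqrt{\pi t}$. Together with Theorem 3.4, this shows that $u$ solves (4.1).

Integration by parts in (3.3) itself gives
$$
\partial_tu=-\frac1{2t}\int_0^\infty(l\rho(l))'\,T(l\sqrt t)f\,dl.
$$
The functions $T(l)f=-GT(l)h$ are Lipschitz uniformly in $l$, so $\partial_tu(t,\cdot)$ is Lipschitz. When $L=\Delta$, the left side of (4.2) is therefore in $C^2(D)$, as in Step 5. This proves the last assertion.

Finally, let $w$ be the difference of two solutions, and put $N(t)=\|w(t,\cdot)\|_2^2$. For $t>0$, both $w(t,\cdot)$ and $Lw(t,\cdot)$ lie in $\mathcal D_L$. Self-adjointness gives
$$
N'(t)=2\langle w,L^2w\rangle=2\|Lw\|_2^2\ge2\|G\|^{-2}N(t),
$$
where $\|G\|$ is the operator norm on $L^2(D)$. If $N$ were ever positive, it would grow exponentially. Since $w$ is bounded, $w=0$. $\square$
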